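\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}

\title[Fully coupled slow-fast systems in infinite measure]{Fully coupled slow-fast systems in infinite measure: heavy obstacles in the $\Z$-periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A light particle moves in a $\Z$-periodic Lorentz gas and collides elastically with finitely many movable or deformable obstacles of large mass $M$. This is a fully coupled slow-fast system whose fast motion preserves an infinite measure. We prove that the obstacles converge to the solution of a nonlinear equation driven by the local time $L$ of the limiting Brownian motion of the particle. If their area varies, they feel a pressure proportional to $dL_t$, on the time scale $M^{2/3}$. If it is constant, they feel a noise $\sqrt{a(q)}\,dW_{L_t}$ depending on their configuration $q$, on the time scale $M^{4/5}$.
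\end{abstract}

\maketitle

\section{Introduction}

A slow-fast system is called fully coupled when it has the form
\[
\frac{dX_t}{dt}=f_\e(X_t,\omega_t),\qquad \frac{d\omega_t}{dt}=\frac1\e\,\mathcal X(X_t,\omega_t),
\]
so that the slow variable $X$ acts back on the fast motion $\omega$. When the fast motion with $X$ frozen preserves a probability measure, averaging goes back to Anosov \cite{An}. Finer results for hyperbolic fast motions are due to Kifer \cite{Ki} and Dolgopyat \cite{Do}, among others. For billiards, Chernov and Dolgopyat \cite{CD} considered a disc of mass $M$ hit by one light particle in a finite dispersing container. If the disc starts at rest, its position and velocity converge to a diffusion on the time scale $M^{2/3}$.

Much less is known in infinite measure. Null recurrent diffusions were taken as fast motions in \cite{KK,PS}. The deterministic theory was started by Phalempin \cite{Ph1,Ph2}, after the limit theorems for Birkhoff sums of \cite{DSV1,PT}. For an equation perturbed by the $\Z$-periodic Lorentz gas, he shows that the deviation from the averaged solution has order $\e^{1/2}$ in general, and $\e^{3/4}$ if the perturbation is centered. The normalized deviation solves a linear equation, driven respectively by a Brownian local time $L$ or by an independent Brownian motion run with the clock $L$. In these works the fast motion does not depend on $X$. This leaves out mechanical systems, in which a body feels the particle only by deflecting it.

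We treat both settings for a fully coupled Hamiltonian system, up to and including the critical scales at which the random force has an effect of order one. To our knowledge these are the first such results for a deterministic fast motion of infinite measure.

A particle of unit mass and unit initial speed moves in a $\Z$-periodic Lorentz gas with finite horizon on $\R\times\mathbb T$. Let $V$ be the free area of one cell. We add finitely many \emph{heavy obstacles}, whose positions and shapes are described by a point $q$ of an open set $\mathcal Q\subset\R^d$, and whose total area is $A(q)$. All collisions are elastic, and the energy is
\[
\tfrac12|v|^2+\tfrac M2|\dot q|^2+M\e^2U(q),
\]
where $v$ is the velocity of the particle and the potential $U$ may be zero. We put $\dot q=\e p$. At time $t/\e$, we write $(q^\e_t,p^\e_t)$ for the slow variables, $I^\e_t$ for the total impulse that the heavy obstacles have received from the particle, and $\e^{-1/2}B^\e_t$ for the first coordinate of the particle.

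Let $B$ be the Brownian limit of the periodic gas, and let
\[
L_t=\lim_{\delta\to0}\frac1{2\delta}\int_0^t\mathbf 1_{|B_u|<\delta}\,du .
\]
The convergence below is strong convergence in distribution: $(q_0,p_0)$ is fixed, and the position and direction of the particle have any absolutely continuous initial law. It holds locally uniformly in time until $q$ leaves $\mathcal Q$. Section~\ref{secmodel} gives the precise definitions. The limit equation is
\begin{equation}\label{limit}
dq_t=p_t\,dt,\qquad dp_t=-\nabla U(q_t)\,dt+\gamma\,dI_t .
\end{equation}

\begin{thm}[First setting: non centered force]\label{thm1}
Assume Hypothesis~\ref{H} and $\e^{-3/2}/M\to\gamma\in[0,\infty)$. Then $(B^\e,\e^{1/2}I^\e,q^\e,p^\e)$ converges to the solution $(B,I,q,p)$ of \eqref{limit} with
\[
dI_t=-\frac1{2V}\,\nabla A(q_t)\,dL_t .
\]
\end{thm}

For rigid obstacles $A$ is constant, and this limit force vanishes. The next order is governed by the Green--Kubo matrix $a(q)$, defined in \eqref{GK}, of the infinite billiard with the obstacles frozen at $q$.

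\begin{thm}[Second setting: centered force]\label{thm2}
Assume Hypothesis~\ref{H}, that $A$ is constant, and that $\e^{-5/4}/M\to\gamma\in[0,\infty)$. If $\gamma>0$, assume also that $a$ is positive definite on $\mathcal Q$. Then $(B^\e,\e^{1/4}I^\e,q^\e,p^\e)$ converges to the solution $(B,I,q,p)$, unique in law, of \eqref{limit} with
\[
dI_t=\sqrt{a(q_t)}\,dW_{L_t},
\]
where $W$ is a standard Brownian motion independent of $B$.
\end{thm}

Positive definiteness is used only for uniqueness: without it, every limit point still solves the equation. It can be checked on periodic orbits (Proposition~\ref{propa}).

When $M=\e^{-2}$, the particle and the obstacles have comparable energies. We then find the normalizations and the linear equations of \cite[Theorem 1.2]{Ph2}, now with feedback.

\begin{cor}\label{cor}
Let $M=\e^{-2}$. Let $(\bar q,\bar p)$ solve \eqref{limit} with $\gamma=0$, and suppose that $\bar q([0,S])\subset\mathcal Q$. Then $\e^{-1/2}(q^\e-\bar q,p^\e-\bar p)$ converges on $[0,S]$ to the solution of
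\[
dx_t=y_t\,dt,\qquad dy_t=-D^2U(\bar q_t)x_t\,dt+dI_t,\qquad x_0=y_0=0,
\]
with $dI_t=-\nabla A(\bar q_t)\,dL_t/(2V)$. If $A$ is constant, the same holds with the factor $\e^{-3/4}$ and $dI_t=\sqrt{a(\bar q_t)}\,dW_{L_t}$.
\end{cor}

The impulse is not a Birkhoff sum of any fixed dynamical system. It has about $\e^{-1/2}$ terms, so the conditional mean of each term must be known up to $o(\e^{1/4})$. Moreover the waiting time between two terms has infinite mean, and the obstacles keep moving meanwhile.

We follow the standard pair strategy of \cite{Do,CD}, but parametrize wave fronts by their direction and obstacles by their support function, as is done for convex billiards in \cite{BM}. The inverse branches of the collision map are then smooth up to grazing, even for a moving obstacle. This lets us use densities of bounded variation, as Rychlik \cite{Ry} and Keller \cite{Ke} did for interval maps, and gives a Lipschitz comparison between the coupled and frozen dynamics. Fixed local perturbations of Lorentz gases were studied in \cite{DSV2}, and obstacles with prescribed motion in \cite{SYZ}.

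Section~\ref{secmodel} presents the model and examples. In Section~\ref{secgeneral} we state a general limit theorem for sums along the coupled dynamics and deduce the results above. Sections~\ref{secfronts}, \ref{secreturns} and \ref{secfrozen} study wave fronts, returns to the heavy obstacles and the frozen dynamics. The general theorem is proved in Section~\ref{secproof}.

\section{Model and examples}\label{secmodel}

\subsection{The coupled dynamics}
Put $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp=e'$. If a convex obstacle has support function $s$, its boundary point with outer normal $e(\theta)$ is $P=se+(\partial_\theta s)e^\perp$. We have $\partial_\theta P=Re^\perp$, where $R=s+\partial^2_\theta s$ is the radius of curvature.

\begin{hyp}\label{H}
The fixed obstacles form a locally finite $\Z$-periodic family in $\R\times\mathbb T$ with bounded free flight. There are finitely many heavy obstacles. Each obstacle has a $C^\infty$ support function with $R>0$; for the heavy ones it is a $C^\infty$ function $s(q,\theta)$ of both variables. For each $q\in\mathcal Q$, the lifts of the obstacles to the plane have disjoint closures. Finally $U\in C^\infty(\mathcal Q)$.
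\end{hyp}

Between collisions the particle moves freely and
\begin{equation}\label{free}
\dot q=\e p,\qquad \dot p=-\e\nabla U(q).
\end{equation}
Put $\kappa=1/(M\e)$. A collision at $P(q,\theta)$ is given by
\begin{equation}\label{coll}
v^+=v+j\,e(\theta),\quad p^+=p-\kappa j\nabla_qs,\quad
j=\frac{2(\langle\nabla_qs,\dot q\rangle-\langle v,e(\theta)\rangle)}{1+|\nabla_qs|^2/M}.
\end{equation}
It adds $-j\nabla_qs$ to the impulse. For a fixed obstacle it is the specular reflection.

We say that $X^\e$ \emph{converges to $X$ until $q$ leaves $\mathcal Q$} if $\E\Phi(X^\e)\to\E\Phi(X)$ for every bounded functional $\Phi$ of the path on an interval $[0,S]$ which is continuous for the uniform metric and vanishes unless $q([0,S])$ lies in some fixed compact subset of $\mathcal Q$. If the limit stays in $\mathcal Q$, this is ordinary convergence in distribution.

\subsection{The frozen dynamics}
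A collision state $\omega$ consists of an obstacle, the angle $\theta$ of the normal at the point of impact, and the direction $\alpha$ of the outgoing velocity. We measure distances in the variables $(\theta,\alpha)$, separately on each obstacle. The label $\Psi(\omega)\in\Z$ is the index of the cell of the obstacle. Heavy obstacles have label $0$.

If $q$ is frozen, the collision map $T$ preserves the infinite measure
\[
d\mu_q=\frac{R\cos(\alpha-\theta)}{2\pi V}\,d\theta\,d\alpha,\qquad|\alpha-\theta|\le\pi/2 .
\]
The fixed obstacles of one cell have measure $1/\bar\tau$, where $\bar\tau$ is the mean free path of the periodic gas. The variance of $B$ is $\sigma^2/\bar\tau$, where $\sigma^2>0$ is the asymptotic variance per collision of $\Psi$ in the periodic gas \cite{BS}.

To leading order the impulse is $f(q,\omega)=-2\cos(\alpha-\theta)\nabla_qs(q,\theta)$. The area of an obstacle is $\frac12\int(s^2-(\partial_\theta s)^2)\,d\theta$, and its gradient is $\int R\,\nabla_qs\,d\theta$. Hence
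\begin{equation}\label{mean}
\mu_q(f)=-\nabla A(q)/(2V).
\end{equation}

Fix a large integer $b$ and call $Y=\{|\Psi|\le b\}$ the \emph{box}. Let $F$ be the frozen first return map to $Y$, and $\hat\mu_q$ the normalized restriction of $\mu_q$ to $Y$. A \emph{local observable} is a vector valued function $G(q,\omega)$ which is Lipschitz, locally in $q$, and vanishes outside finitely many obstacles. It is \emph{centered} if $\mu_q(G)=0$ for all $q$. In this case we take a box containing its support and put
\begin{equation}\label{GK}
a_G(q)=\sum_{k\in\Z}\int_YG(q,\omega)\otimes G(q,F^k\omega)\,d\mu_q(\omega).
\end{equation}
When $A$ is constant we write $a=a_f$.

\begin{prop}\label{propa}
The series \eqref{GK} converges. Its sum does not depend on the large box, and is locally H\"older with every exponent less than one. If $A$ is constant and the sums of $f(q,\cdot)$ over the periodic orbits without tangential collision span $\R^d$, then $a(q)$ is positive definite.
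\end{prop}

This is proved in Section~\ref{secfrozen}.

\subsection{Examples}
A disc of fixed center and variable radius $q$ is a dispersing piston. Theorem~\ref{thm1} gives $dp=-U'(q)\,dt-\gamma\pi V^{-1}q\,dL$.

For a freely translating obstacle, such as the disc of \cite{CD}, we have $s=s_0(\theta)+\langle q,e(\theta)\rangle$ and $U=0$. An unobstructed common normal with a fixed obstacle is a periodic orbit, and $f$ sums to $-2e(\theta)$ along it. So Theorem~\ref{thm2} applies on the open set of positions which have two non parallel such normals. It gives $dq=p\,dt$ and $dp=\gamma\sqrt{a(q)}\,dW_L$. Rotations, and systems of several rigid bodies, also satisfy Hypothesis~\ref{H} with $A$ constant.

\section{Averaging for the coupled system: a general result}\label{secgeneral}

\begin{hyp}\label{HH}
Hypothesis~\ref{H} holds and $\kappa=O(\e^{1/4})$. In \eqref{free} and \eqref{coll} the velocity $\dot q=\e p$ is replaced by $\dot q=\e\psi(q,p)$, where $\psi$ is smooth with compact support in $\mathcal Q\times\R^d$.
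\end{hyp}

Under this hypothesis $q$ stays in a compact set $\mathcal K\subset\mathcal Q$. Let $\mathcal S^\e_t(G)$ be the sum of $G(q,\omega)$ over the collisions before time $t/\e$, and put
\[
L^\e=\e^{1/2}\mathcal S^\e\big(\mathbf 1_Y/\mu_q(Y)\big).
\]

\begin{thm}\label{general}
Assume Hypothesis~\ref{HH}, and let $G$ be a local observable.
\begin{itemize}
\item[(a)] The pair $(B^\e,L^\e)$ converges strongly in distribution to $(B,L)$. Locally uniformly in $t$, in probability,
\[
\e^{1/2}\mathcal S^\e_t(G)-\int_0^t\mu_{q^\e_u}(G)\,dL^\e_u\to0 .
\]
\item[(b)] If $G$ is centered, then $(B^\e,q^\e,\e^{1/4}\mathcal S^\e(G))$ is tight. For each limit point $(B,q,I)$, the processes $B$ and $I$ are continuous local martingales in the filtration of $(B,q,I)$, and $\langle I\rangle_t=\int_0^ta_G(q_u)\,dL_u$.
\end{itemize}
\end{thm}

In (b) the measures $d\langle I\rangle$ and $d\langle B\rangle$ are mutually singular, so $\langle I,B\rangle=0$ by the Kunita--Watanabe inequality. Knight's theorem on orthogonal martingales then gives $dI=\sqrt{a_G(q)}\,dW_L$ with $W$ independent of $B$, on an enlarged space if $a_G$ is degenerate.

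The matrix $a$ need not be Lipschitz. To prove uniqueness we adapt the controlled coupling of Kulik and Scheutzow \cite{KS}.

\begin{lem}\label{unique}
Let $\gamma>0$, and let $a$ be positive definite. Suppose that $(B,q,I)$ has the properties in Theorem~\ref{general}(b) for $G=f$, and that $dq=\psi(q,p)\,dt$ and $dp=-\nabla U(q)\,dt+\gamma\,dI$. Then the law of $(B,I,q,p)$ is determined by $(q_0,p_0)$.
\end{lem}

\begin{proof}
The matrix $\Sigma=\gamma\sqrt a$ is $\frac9{10}$-H\"older on $\mathcal K$. Choose a Lipschitz $\Sigma_\eta$ with $|\Sigma_\eta-\Sigma|\le\eta^{9/10}$. From the same initial point, solve $d\tilde q=\psi(\tilde q,\tilde p)\,dt$ and
\[
d\tilde p=-\nabla U(\tilde q)\,dt+\Sigma_\eta(\tilde q)\,dW_L+\eta^{-1/2}(p-\tilde p)\mathbf 1_{t<\zeta}\,dL .
\]
Here $\zeta$ is the first time at which $t=S$, or $L_t=\Lambda$, or $|q-\tilde q|+|p-\tilde p|=\eta$, with $S$ and $\Lambda$ fixed. Put
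\[
\xi_t=\int_0^te^{-\eta^{-1/2}(L_t-L_u)}\big(\Sigma(q_u)-\Sigma_\eta(\tilde q_u)\big)\,dW_{L_u}.
\]
Variation of constants and Gr\"onwall's lemma give $|q-\tilde q|+|p-\tilde p|\le C\sup_{[0,\zeta]}|\xi|$ on $[0,\zeta]$. On this interval $|\Sigma(q)-\Sigma_\eta(\tilde q)|\le C\eta^{9/10}$. It\^o's formula for $|\xi|^2$ gives $\E\int_0^\zeta|\xi|^2dL\le C\eta^{23/10}$. It\^o's formula for $|\xi|^4$ then gives $\E|\xi|^4\le C\eta^{41/10}$ at every stopping time before $\zeta$. So the two solutions reach distance $\eta$ by time $\zeta$ with probability $O(\eta^{1/10})$.

The control is at most $\eta^{1/2}dL$, and $\Sigma_\eta^{-1}$ is bounded. Girsanov's theorem absorbs the control into $W_L$, with a density tending to $1$ in $L^1$. The brackets are unchanged, so under the new measure the new driver and $B$ have the joint law of $(W_L,B)$. Thus, on $\{L_S<\Lambda\}$, the law of $(B,q,p)$ on $[0,S]$ is the limit of the laws given by the uncontrolled equations with coefficient $\Sigma_\eta$. These have unique strong solutions. Finally $I$ is a function of $(q,p)$.
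\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
First assume Hypothesis~\ref{HH}. By Theorem~\ref{general}(a), the number of collisions with heavy obstacles before time $S/\e$ is $O(\e^{-1/2})$ in probability. Each of them changes $|v|$ by $O(\e)$, and its impulse is $f+O(\e+||v|-1|)$. Hence $I^\e=\mathcal S^\e(f)+O(1)$ in probability. Moreover
\[
q^\e_t=q_0+\int_0^t\psi(q^\e,p^\e)\,du,\qquad p^\e_t=p_0-\int_0^t\nabla U(q^\e)\,du+\kappa I^\e_t .
\]
Theorem~\ref{general} and \eqref{mean} give tightness, and show that every limit point solves the stated equation with $dq=\psi\,dt$. In the first setting the solution is pathwise unique by Gr\"onwall's lemma. In the second its law is unique by Lemma~\ref{unique} if $\gamma>0$, and because $q$ is deterministic if $\gamma=0$.

Now let $\mathcal K_0\subset\mathcal Q$ be compact, and choose $\psi(q,p)=p$ near $\mathcal K_0\times\{|p|\le r\}$. The true and truncated systems agree while they are in this set. The coefficients of the limit equation for $p$ are bounded on $\mathcal K_0$. So, for the limit, the closed event that $|p|$ reaches $r$ by time $S$ without $q$ having left $\mathcal K_0$ has probability tending to $0$ as $r\to\infty$. The portmanteau theorem transfers this bound to the coupled system. Letting $r\to\infty$ removes the truncation, and the same localization gives uniqueness until $q$ leaves $\mathcal Q$.
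\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\kappa=\e$ and $\gamma=0$. By Gr\"onwall's lemma the deviation is $O(\e\sup|I^\e|)$. It solves the linearized equation driven by $\e I^\e$, up to an error quadratic in the deviation. Theorems~\ref{thm1} and \ref{thm2} conclude.
\end{proof}

\section{Wave fronts}\label{secfronts}

From now on Hypothesis~\ref{HH} holds and $\e$ is small. The constants $C,c>0$ and $\lambda\in(0,1)$ may change from line to line, and are uniform in $\e$ and $q\in\mathcal K$. The frozen systems are included as the case $\e=\kappa=0$. Geometric arguments take place in the lift to the plane.

Along a flight, the signed distance to an obstacle is strictly convex in time wherever it and its derivative are small. So a particle leaving an obstacle next hits a different one, after a flight of length $\tau\in[\tau_0,C]$ with $\tau_0>0$. We take $b$ so large that a flight starting outside the box cannot meet a heavy obstacle. We never follow the coupled system through more than $\e^{-2/3}$ visits to the box, so $|v|=1+o(1)$ throughout. Section~\ref{seclocal} shows that this suffices.

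\begin{defn}
A \emph{front} $\Gamma$ consists of a curve and a density. The curve is a $C^2$ family of states of the whole system just after a collision with one given obstacle, parametrized by the outgoing direction $\alpha$ in an interval $J$. The density is a real function $\rho(\alpha)$ of bounded variation on $\R$ which vanishes off $J$. Put
\[
x=P(q,\theta),\qquad h=\langle x,e^\perp(\alpha)\rangle,\qquad y=(q/\e,\ |v|/\e,\ p/\e^{1/4}).
\]
With primes for derivatives in $\alpha$, we require
\begin{equation}\label{adm}
0\le\theta'\le\tfrac23,\quad|h+h''|\le C_1,\quad|\theta''|\le C_2,\quad|y'|\le C_3,\quad|y''|\le C_4 .
\end{equation}
For a frozen system, $q$, $p$ and $|v|$ are constant. We write
\[
\Gamma(H)=\int H\rho\,d\alpha,\qquad|\Gamma|=\int|\rho|\,d\alpha,\qquad Z(\Gamma)=\operatorname{Var}_\R\rho .
\]
A \emph{family} is a superposition of fronts. These three quantities extend additively to families.
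\end{defn}

The function $h$ specifies the outgoing lines, and $h+h''$ does not depend on the origin. Since $(\alpha-\theta)'\ge\frac13$ and $|\alpha-\theta|\le\frac\pi2+O(\e)$, the length of $J$ is bounded. Thus $\sup|\rho|\le Z(\Gamma)$ and $|\Gamma|\le CZ(\Gamma)$. Restricting $\rho$ to a subinterval does not increase $Z$.

We say that \eqref{adm} holds \emph{with a margin} if $c\le\theta'\le\frac35$ and each $C_i$ can be replaced by $C_i-1$. For large $C_1$ the segments $\theta=\alpha/2+\mathrm{const}$ have this property. So in a frozen system every measure on $Y$ with Lipschitz density in $(\theta,\alpha)$ is a family with finite $Z$.

\subsection{The image of a front}
The \emph{components} of $J$ are the maximal intervals on which the next collision is non tangential and occurs on the same obstacle. Let $\beta$ be the direction after this collision.

\begin{lem}\label{image}
The constants $C_i$ can be chosen so that the following holds. The number of components is bounded. On each of them $\beta$ is a valid parameter, and the new states satisfy \eqref{adm} with a margin. The function $g=|d\alpha/d\beta|$ is at most $\lambda$, and is uniformly Lipschitz in $\beta$.
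\end{lem}

\begin{proof}
Put $D_0=\langle x',e^\perp(\alpha)\rangle$. By \eqref{adm}, $-O(\e)\le D_0\le\max R$. Differentiation gives
\begin{equation}\label{hprime}
h'=D_0-\langle x,e(\alpha)\rangle,\qquad h+h''=D_0'-\langle x',e(\alpha)\rangle .
\end{equation}
In the rest of the proof $\theta$, $P$ and $R$ refer to the new collision. Put
\[
D=D_0+\tau=h'+\langle P,e(\alpha)\rangle\in[\tau_0/2,C],\qquad\ell=R\cos(\beta-\theta).
\]

Suppose first that the target is fixed. The collision equations are
\begin{equation}\label{static}
h(\alpha)=\langle P(\theta),e^\perp(\alpha)\rangle,\qquad2\theta=\alpha+\beta-\pi .
\end{equation}
The first gives $D\,d\alpha+\ell\,d\theta=0$. If $D_1$ denotes the new value of $D_0$, we obtain
\begin{equation}\label{deriv}
-\frac{d\alpha}{d\beta}=g=\frac\ell{2D+\ell},\qquad\frac{d\theta}{d\beta}=\frac D{2D+\ell},\qquad D_1=\frac{D\ell}{2D+\ell}.
\end{equation}
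So $g\le\lambda$ and $c\le d\theta/d\beta\le\frac12$. Next, $dD/d\beta=-g(h+h'')+O(1)$ and $\partial D_1/\partial D=g^2$. By \eqref{hprime} the new line function $h_1$ satisfies
\[
h_1+h_1''=-g^3(h+h'')+O(1),
\]
with $O(1)$ independent of the $C_i$. This fixes $C_1$. Then $dg/d\beta$ and $d^2\theta/d\beta^2$ are bounded in terms of $C_1$, which fixes $C_2$.

For a heavy target the equations are $x(\alpha)+\tau e(\alpha)=P(q,\theta)$, with $q$ taken at the collision, and $\beta=2\theta-\alpha+\pi+O(\e)$. By \eqref{free}, \eqref{coll} and \eqref{adm}, they differ from the equations of a frozen obstacle by $O(\e)$ in the $C^2$ norm in $(\alpha,\tau,\theta)$. Their Jacobian determinant in these variables is $\pm(2D+\ell)+O(\e)$. It is bounded away from zero, also at grazing. Two implicit differentiations therefore give the formulas above with errors $O(\e)$, which are absorbed once $\e$ is small. At a non tangential collision $\beta$ is also a $C^1$ function of $\alpha$, so $d\alpha/d\beta\ne0$.

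The new value of $y$ is $y(\alpha(\beta))$ plus an increment. By \eqref{free} and \eqref{coll}, the first two derivatives of this increment in $\beta$ are bounded in terms of $C_1$ and $C_2$ alone when $\e$ is small. Since $g\le\lambda$, we can choose $C_3$ and then $C_4$.

It remains to count components. Continue each ray through the obstacles for a fixed long time, letting the heavy ones move freely. For an obstacle $O$ within reach, other than the one being left, let $m_O(\alpha)$ be the minimal signed distance to $O$ along the ray. This is a Lipschitz function, and it is negative when the ray enters $O$. Where $|m_O|$ is small the minimum is non degenerate, and differentiating it gives
\begin{equation}\label{depth}
|m_O'|=D_0+\tau_O+O(\e)\ge c,
\end{equation}
where $\tau_O$ is the length of the ray up to the minimum. So $m_O$ has boundedly many zeros. Every endpoint of a component inside $J$ is such a zero.
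\end{proof}

By positivity of the curvature, at a collision with $O$ we have
\begin{equation}\label{graze}
c|m_O|^{1/2}-C\e\le\cos(\beta-\theta)\le C|m_O|^{1/2}+C\e,
\end{equation}
where the terms $C\e$ are absent if $O$ is fixed. The image $T\Gamma$ of $\Gamma$ is a finite family, with densities $g\,\rho(\alpha(\beta))$.

\begin{lem}\label{LY}
We have $Z(T\Gamma)\le\lambda Z(\Gamma)+C|\Gamma|$.
\end{lem}

\begin{proof}
Fix a small $\delta$. In each cell of a grid of mesh $\delta/2$, choose a continuity point at which $|\rho|$ is at most its mean on the cell. Cutting at these points increases $Z$ by at most $4|\Gamma|/\delta$. So it suffices to prove $Z(T\Gamma)\le\lambda Z(\Gamma)$ when $|J|\le\delta$.

We claim that $g\le C\sqrt\delta$ on all components but one. By \eqref{graze} this is clear unless some ray first hits an obstacle $O$ with $m_O\le-C'\delta$, where $C'$ exceeds the Lipschitz constants. In that case $m_O<0$ on all of $J$. An obstacle $O'$ which intercepts some rays before $O$ is missed by that ray, so $|m_{O'}|\le C'\delta$ on $J$. By \eqref{depth}, $m_{O'}$ is monotone on $J$. Hence the rays which reach $O$ form one interval, and the others are nearly tangential. This proves the claim.

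Let $J'$ be a component. Then $\int g\,d\beta=|J'|\le\delta$, while $g\ge c\cos(\beta-\theta)-C\e$ and $d(\beta-\theta)/d\beta\ge\frac13$. So $\beta$ ranges over an interval of length $O(\sqrt\delta)$, and $\operatorname{Var}_{J'}g\le C\sqrt\delta$. Variation is invariant under a monotone change of variable. Therefore
\[
Z(T\Gamma)\le\sum_{J'}\Big(\sup_{J'}g+\operatorname{Var}_{J'}g\Big)Z(\Gamma)\le(\lambda+C\sqrt\delta)Z(\Gamma),
\]
and the last factor is less than one for small $\delta$.
\end{proof}

Let $\Gamma$ be a \emph{probability front}, that is, $\rho\ge0$ and $|\Gamma|=1$. Let $\F_n$ be generated by the components chosen in the first $n$ steps. The conditional law of the state after $n$ collisions is a probability front $\Gamma_n$, with label $\Psi_n$. Putting $Z_n=Z(\Gamma_n)\ge c$, Lemma~\ref{LY} reads
\begin{equation}\label{drift}
\E[Z_{n+1}\mid\F_n]\le\lambda Z_n+C .
\end{equation}
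In the parameter of $\Gamma_n$, the atoms of $\F_{n+i}$ have length at most $C\lambda^i$.

\subsection{Stability}
A \emph{pair} consists of a front $\Gamma$ of the coupled system or of a frozen one, and a front $\tilde\Gamma$ of the system frozen at some $\bar q$, with the same obstacle, interval and density. Write $\Delta h=\tilde h-h$, and similarly for other quantities. The \emph{distance} of the pair is
\[
\sup|\Delta h|+c_*\big(\sup|\Delta h'|+\sup|\Delta\theta|\big),
\]
where $c_*$ is a small constant. Put $\xi=\e+\sup_J|q-\bar q|$ if the pair is in the box, and $\xi=0$ otherwise.

\begin{lem}\label{stab}
Consider a pair at distance at most $\eta$, and put $\delta=\eta+\xi$. Each front of $T\Gamma$ has a restriction $\Gamma^\circ$ to a possibly empty subinterval, paired with a frozen front $\tilde\Gamma^\circ$ carried by a curve of $T\tilde\Gamma$, such that:
\begin{itemize}
\item[(a)] the new pairs have distance at most $\lambda\eta+C\xi$;
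\item[(b)] points with the same parameter $\beta$ come from parameters $\alpha$ which differ by at most $C\delta$;
\item[(c)] the remainders $T\Gamma-\sum\Gamma^\circ$ and $T\tilde\Gamma-\sum\tilde\Gamma^\circ$ are families with $|\cdot|\le C\delta Z(\Gamma)$ and $Z\le CZ(\Gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\delta$ is not small, take all $\Gamma^\circ$ empty. Otherwise, shorten a component $J'$ by $C_5\delta$ at each end, with $C_5$ large, and let $\Gamma^\circ$ be the image of what is left. Let $O$ be its target.

At distance at least $C_5\delta/2$ from the ends of $J'$, we have $m_O\le-cC_5\delta$, and $m_{O'}\ge cC_5\delta$ for each obstacle $O'$ passed before $O$. Otherwise \eqref{depth} would give a tangency inside $J'$. The corresponding functions for $\tilde\Gamma$ differ from these by $O(\delta)$. So for these parameters the rays of $\tilde\Gamma$ also hit $O$ first.

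Fix $\beta$ on $\Gamma^\circ$. The true collision solves the equations \eqref{static} for $\tilde\Gamma$ up to $O(\delta)$. After elimination of $\theta$, their derivative in $\alpha$ is $\tilde D+\tilde\ell/2\ge c$. So they have a root $\tilde\alpha=\alpha+O(\delta)$, with a constant independent of $C_5$. By \eqref{graze}, $\cos(\beta-\theta)\ge c\sqrt\delta$, so this root is a point of entry into $O$. This defines $\tilde\Gamma^\circ$, which we give the density of $\Gamma^\circ$, and proves (b).

Subtract the two sets of equations, and use \eqref{hprime} and \eqref{deriv}. At the new collision we get, with errors $O(\xi+\delta^2)$,
\[
\Delta\theta=-\frac{\Delta h}{2D+\ell},\qquad\Delta h_1=-g\,\Delta h,\qquad\Delta h_1'=g^2\Delta h'+O(\sup|\Delta h|).
\]
This proves (a) when $c_*$ and $\delta$ are small. It also gives $\Delta g=O(\delta)$.

The unmatched parameters of either front have total length $O(\delta)$, hence mass $O(\delta Z(\Gamma))$. On a matched interval,
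\[
\int|g\rho(\alpha)-\tilde g\rho(\tilde\alpha)|\,d\beta\le\int\operatorname{Var}_{[\alpha-C\delta,\alpha+C\delta]}\rho\;d\alpha+C\delta\sup|\rho|\le C\delta Z(\Gamma).
\]
The bound on the variation of the remainders follows from Lemma~\ref{LY}.
\end{proof}

\section{Returns to the box}\label{secreturns}

\subsection{The periodic gas}
A front leaving a fixed obstacle can also be evolved in the periodic gas, by forgetting the heavy obstacles. Write $\E^0_\Gamma$ for the resulting expectation, and $\bar\mu$ for the invariant probability of the quotient Sinai billiard.

\begin{fact}\label{equi}
Let $H$ be the free path, or a bounded translation invariant function of the future sequence of obstacles. For every probability front,
\[
|\E^0_\Gamma(H\circ T^n)-\bar\mu(H)|\le C\|H\|_\infty Z(\Gamma)^{1/8}\lambda^n .
\]
\end{fact}

For proper standard families the bound $C\lambda^n$ is given by the coupling lemma and the equidistribution theorem \cite[Lemma 7.24, Theorem 7.31]{CM}. A standard family with $\mathcal Z$-function $z$ becomes proper after $O(\log z)$ steps \cite[Chapter 7]{CM}. The passage to fronts is as follows. After boundedly many steps, our curves are unstable curves with the standard curvature bound. The density is a superposition of constant densities on intervals, with the same total variation. Removing the homogeneity strips of index larger than $k$ loses mass $O(Zk^{-2})$ and leaves a standard family with $z\le CkZ$. So the error is at most $CZk^{-2}+C(kZ)^C\lambda^n$. We optimize in $k$, and reduce the power of $Z$ by interpolating with the trivial bound.

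Let $\phi_n=\Psi_{n+1}-\Psi_n$, and define
\[
\chi_1(\Gamma)=\sum_{n\ge0}\E^0_\Gamma\phi_n,\qquad
\chi_2(\Gamma)=\sum_{n\ge0}\Big(\tfrac12\E^0_\Gamma\phi_n^2+\sum_{i\ge1}\E^0_\Gamma(\phi_n\phi_{n+i})-\tfrac12\sigma^2\Big).
\]
Apply Fact~\ref{equi} at time $0$, and also conditionally at time $n+1$. With \eqref{drift} this gives
\[
|\E^0_\Gamma(\phi_n\phi_{n+i})-\bar\mu(\phi_0\phi_i)|\le CZ(\Gamma)^{1/8}\lambda^{\max(n,i)}.
\]
Since $\sigma^2=\bar\mu(\phi_0^2)+2\sum_{i\ge1}\bar\mu(\phi_0\phi_i)$, we get $|\chi_1|+|\chi_2|\le CZ^{1/8}$. For $u\in C^3$ and a front with label $k$, consider the perturbed test function
\[
\Phi_u(\Gamma)=u(k)+u'(k)\chi_1(\Gamma)+u''(k)\chi_2(\Gamma).
\]

\begin{lem}\label{ito}
In the coupled or frozen system, on the event $|\Psi_n|>b$,
\[
\E[\Phi_u(\Gamma_{n+1})\mid\F_n]-\Phi_u(\Gamma_n)=\tfrac12\sigma^2u''(\Psi_n)+O\Big(Z_n^{1/8}\sup_{|x-\Psi_n|\le C}|u'''(x)|\Big).
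\]
The constants do not depend on $b$.
\end{lem}

\begin{proof}
This step is a step of the periodic gas. Taking $n=0$, the definitions give
\[
\chi_1(\Gamma)=\E[\phi_0+\chi_1(\Gamma_1)],\qquad
\chi_2(\Gamma)+\tfrac12\sigma^2=\E[\tfrac12\phi_0^2+\phi_0\chi_1(\Gamma_1)+\chi_2(\Gamma_1)].
\]
Expand $u$, $u'$ and $u''$ at $\Psi_0$ by Taylor's formula.
\end{proof}

\subsection{One excursion}
Put $w(k)=\min(1,(b/|k|)^{11/10})$, and let $\nu=\min\{n\ge1:|\Psi_n|\le b\}$.

\begin{lem}\label{return}
Let $b$ be large. For a probability front with label $k$, the time $\nu$ is almost surely finite and
\[
\E Z_\nu+\E\sum_{n<\nu}w(\Psi_n)Z_n\le C(1+|k|)Z_0 .
\]
If the front is in the box, then $\E Z_\nu\le\lambda Z_0+C$ and $\PP(\nu>t)\le CZ_0t^{-9/20}$.
\end{lem}

\begin{proof}
For labels $|k|\ge b/2$, let $u(k)=|k|^{9/10}$ and $\mathcal V=\Phi_u+C_*|k|^{-21/10}Z^{1/2}$. With $x=Z^{1/8}/|k|$ and $C_*$ large,
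\[
\mathcal V\ge|k|^{9/10}(1-Cx+C_*x^4)\ge\tfrac12|k|^{9/10}.
\]
By Lemma~\ref{ito}, \eqref{drift} and Jensen's inequality, the conditional increment of $\mathcal V$ outside the box is at most
\[
-c|k|^{-11/10}+|k|^{-21/10}\big(CZ^{1/2}-cC_*Z^{1/2}+CC_*\big).
\]
Choose $C_*$ and then $b$ so that this is at most $-\frac c2|k|^{-11/10}$. Optional stopping, from time $1$ on, gives
\[
\E\sum_{n<\nu}w(\Psi_n)+\sup_{r\ge1}r^{9/10}\,\PP\Big(\max_{n<\nu}|\Psi_n|\ge r\Big)\le C(1+|k|)Z_0^{1/2}.
\]
If $\nu>t$, either $|\Psi_n|$ reaches $\sqrt t$ before $\nu$, or the sum is at least $ct^{9/20}$. This proves the finiteness of $\nu$ and the tail bound.

For large $b$, \eqref{drift} implies
\[
\E[w(\Psi_{n+1})Z_{n+1}\mid\F_n]\le(1-c)w(\Psi_n)Z_n+Cw(\Psi_n).
\]
Summing up to $\nu$, we get
\[
\E Z_\nu+c\,\E\sum_{n<\nu}w(\Psi_n)Z_n\le w(k)Z_0+C(1+|k|)Z_0^{1/2}.
\]
This is the first assertion. In the box the term $n=0$ of the sum is $Z_0$, so $\E Z_\nu\le(1-c)Z_0+CZ_0^{1/2}\le\lambda Z_0+C$.
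\end{proof}

Let $\nu_0<\nu_1<\cdots$ be the times $n\ge0$ spent in the box. Write $\hat\omega_j$, $\hat q_j$ and $\hat Z_j$ for the values at time $\nu_j$, and put $\G_j=\F_{\nu_j}$. Lemma~\ref{return} gives
\begin{equation}\label{indLY}
\E[\hat Z_{j+i}\mid\G_j]\le\lambda^i\hat Z_j+C .
\end{equation}

\subsection{Comparison with the frozen dynamics}
Let $\Gamma$ be a probability front in the box which satisfies \eqref{adm} with a margin, and let $\bar q$ be close to the values of $q$ on $\Gamma$. Keeping $\theta(\alpha)$ and $\rho$, and restricting to $|\alpha-\theta|\le\pi/2$, we obtain a front $\tilde\Gamma$ of the system frozen at $\bar q$.

\begin{prop}\label{compare}
Let $K\ge1$. Let $H$ be a function of $K+1$ collision states, bounded by $1$ and $1$-Lipschitz for the maximum distance. Put
\[
\mathcal E=\big|\E H(\hat\omega_0,\dots,\hat\omega_K)-\tilde\Gamma\big(H(\omega,F\omega,\dots,F^K\omega)\big)\big|.
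\]
For the coupled system, if $\bar q$ is a value of $q$ on $\Gamma$, then
\[
\mathcal E+\E\max_{j\le K}|\hat q_j-\bar q|\le CK^2\e^{3/10}Z(\Gamma).
\]
For the system frozen at $q$, we have $\mathcal E\le CK|q-\bar q|Z(\Gamma)$.
\end{prop}

\begin{proof}
Consider the coupled system. After discarding mass $O(\e Z(\Gamma))$, we have a pair at distance $O(\e)$. Apply Lemma~\ref{stab} repeatedly to the matched parts, up to time $\min(\nu_K,t)$. We regard the remainders as signed measures on trajectories.

Until that time $\xi\le\xi_0:=C\e t$ in the box, and $\xi=0$ outside. So at step $n$ we have $\eta+\xi\le C\xi_0\sum_{\nu_j\le n}\lambda^{n-\nu_j}$. The matched part of an atom of $\F_n$ is its restriction to an interval, so it has no larger variation than the atom. By \eqref{drift} and \eqref{indLY}, the remainders have total mass at most
\[
C\xi_0\sum_{j<K}\sum_{i\ge0}\lambda^i\,\E[Z_{\nu_j+i};\ \nu_j+i<\nu_K]\le C\xi_0KZ(\Gamma).
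\]
By Lemma~\ref{stab}(b) and $g\le\lambda$, two matched points have pasts at distance at most $C\xi_0$. Finally Lemma~\ref{return} gives $\PP(\nu_K>t)\le CK(t/K)^{-9/20}Z(\Gamma)$. Take $t=\e^{-2/3}$.

For two frozen systems the same argument applies with $\xi_0=C|q-\bar q|$ and $t\to\infty$.
\end{proof}

\section{The frozen dynamics: proof of Proposition~\ref{propa}}\label{secfrozen}

In this section $q$ is frozen. By Lemma~\ref{return}, $F$ is defined almost everywhere on each front. It is an invertible measure preserving map of $(Y,\hat\mu_q)$.

\begin{lem}\label{mix}
The map $F$ is mixing.
\end{lem}

\begin{proof}
We use two known results. By Coud\`ene's form of the Hopf argument \cite{Co}, a weak limit point in $L^2$ of a sequence $G\circ F^n$ is, off a null set, constant on stable and on unstable sets. By Lenci's local ergodic theorem \cite[Section 4]{Le}, applied to the planar lift, all points but countably many have a neighborhood in which almost any two points are joined by a chain of local stable and unstable manifolds with vertices in a prescribed set of full measure. That theorem concerns gases with curvatures and free paths bounded above and away from zero, and its proof does not use recurrence.

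Let $H$ be such a limit point. Then $H\circ F$ is one too. Extend $H$ to all collision states by its value at the first visit to $Y$ at a time $\ge0$. This is also the value of $H\circ F$ at the last visit at a time $<0$. So the extension is constant on local stable and unstable manifolds, and hence almost everywhere constant on each obstacle. The same holds for $H\circ F$ on $Y$.

It follows that $H\circ T$, which equals $H\circ F$ on $Y$ and $H$ elsewhere, is constant on each obstacle. Thus all obstacles visible from a given one carry the same value of $H$. Obstacles touched by a common free disc see each other, so the visibility graph contains the Delaunay graph. It is therefore connected and contains a triangle, and $H$ is constant. (A related argument appears in \cite{CL}.)
\end{proof}

\begin{prop}\label{expmix}
Let $G$ and $H$ be Lipschitz on $Y$, and let $\Gamma$ be a family in the box. Uniformly in $q\in\mathcal K$ and $i,K\ge0$,
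\[
\big|\Gamma\big((G\cdot H\circ F^i)\circ F^K\big)-\Gamma(1)\,\hat\mu_q(G\cdot H\circ F^i)\big|\le C\lambda^KZ(\Gamma)\|G\|_{\rm Lip}\|H\|_{\rm Lip}.
\]
\end{prop}

\begin{proof}
We use two seminorms, in the spirit of \cite{DZ}. For a bounded measurable $H$, let $\|H\|_0$ and $\|H\|_1$ be the best constants in
\[
|\Gamma(H)|\le\|H\|_0\big(|\Gamma|Z(\Gamma)\big)^{1/2},\qquad|\Gamma(H)-\tilde\Gamma(H)|\le\|H\|_1\eta^{1/2}Z(\Gamma),
\]
over fronts in the box and over pairs at distance $\eta$ in the box, all frozen at $q$. The first bound extends to families by the Cauchy--Schwarz inequality. Put $\|H\|=\|H\|_0+\|H\|_1$. Absorbing $G$ into the density shows that $\|GH\|\le C\|G\|_{\rm Lip}\|H\|$. Also $\|1\|\le C$.

\emph{Step 1.} We claim that
\begin{equation}\label{twonorm}
\|H\circ F^K\|_0\le C\|H\|_0,\qquad\|H\circ F^K\|_1\le C\lambda^K\|H\|_1+C\|H\|_0 .
\end{equation}
The first bound follows from \eqref{indLY}. For the second, apply Lemma~\ref{stab} with $\xi=0$ until the $K$-th return. The final matched pairs have distance at most $\lambda^K\eta$ and total variation at most $CZ(\Gamma)$. They give the first term.

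The remainder created at step $n$ has mass at most $C\lambda^n\eta Z(\Gamma)$, variation at most $CZ(\Gamma)$, and labels $O(n)$. By Lemma~\ref{return}, its variation at the $K$-th return is at most $CnZ(\Gamma)$. It therefore contributes at most $C(n\lambda^n\eta)^{1/2}Z(\Gamma)\|H\|_0$, which is summable in $n$.

\emph{Step 2.} We show that $\|H\circ F^K\|_0\to0$ uniformly over all $H$ with $\|H\|\le1$ and $\hat\mu_q(H)=0$. It suffices to test against probability fronts. If $Z(\Gamma)\ge\Lambda$, then \eqref{indLY} gives
\[
|\Gamma(H\circ F^K)|\le(\lambda^K+C/\Lambda)^{1/2}Z(\Gamma)^{1/2}.
\]
So we may assume $Z(\Gamma)\le\Lambda$, with $\Lambda$ large and fixed.

Let $H_\eta$ be the convolution in $(\theta,\alpha)$ of $H\mathbf 1_Y$ with a smooth even kernel of width $\eta$. Consider a front with a margin, and its translate by a vector of length at most $\eta$, restricted to $Y$. They form a pair at distance $O(\eta)$, up to fronts of mass $O(\eta Z)$ and variation $O(Z)$. Averaging over the translations, for every family $\Gamma'$ with a margin we get
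\begin{equation}\label{moll}
|\Gamma'(H)-\Gamma'(H_\eta)|\le C\eta^{1/2}Z(\Gamma')\|H\| .
\end{equation}
Let $m$ be the convolution of the image $F\Gamma$ with the kernel, restricted to $Y$. It is a family with $Z(m)\le C\Lambda$. Apply \eqref{moll} to $F\Gamma$ and $H\circ F^{K-1}$, then to $F^{K-1}m$ and $H$, and then to $\hat\mu_q$ and $H$. For $K\ge2$ this gives
\[
\Gamma(H\circ F^K)=m(H_\eta\circ F^{K-1})-m(1)\hat\mu_q(H_\eta)+O(\eta^{1/2}\Lambda).
\]
The values and derivatives of $H_\eta$ are integrals of $H$ against smooth densities. So $H_\eta$ and the density of $m$ have Lipschitz norms bounded in terms of $\eta$ alone. By Lemma~\ref{mix} and the Arzel\`a--Ascoli theorem, the main term tends to $0$ uniformly. This proves Step 2.

\emph{Step 3.} By \eqref{twonorm} and Step 2, there is $K$ such that $\|H\circ F^{2K}\|\le\frac12\|H\|$ whenever $\hat\mu_q(H)=0$. For fixed $K$ and $\eta$, Proposition~\ref{compare} shows that the main term in Step 2 stays small for nearby $q$. All the other constants are uniform in $q$. So finitely many values of $K$ serve for all of $\mathcal K$, and
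\[
\|H\circ F^K-\hat\mu_q(H)\|\le C\lambda^K\|H\|\qquad\text{for all }K .
\]
Apply this to $G\cdot H\circ F^i$, whose norm is bounded uniformly in $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propa}]
The measure $G\mu_q$ on $Y$ is a family with bounded $Z$. So the $k$-th term of \eqref{GK} is $O(\lambda^{|k|})$, by Proposition~\ref{expmix}. By Proposition~\ref{compare} it is Lipschitz in $q$ with constant $C(1+|k|)$. Hence, for nearby $q$ and $q'$,
\[
|a_G(q)-a_G(q')|\le C|q-q'|\log^2|q-q'| .
\]
Theorem~\ref{general} will be proved for any fixed large box. With $\psi=0$ it gives $\langle I\rangle=a_G(q_0)L$, so $a_G$ does not depend on the box.

Suppose now that $\langle z,a(q)z\rangle=0$, and put $G=\langle z,f\rangle$. The Birkhoff sums of $G$ under $F$ are then bounded in $L^2$. So $G=u\circ F-u$, with $u\in L^2$ of mean zero. Let $m$ be a probability family with bounded density with respect to $\hat\mu_q$. By mixing, $m(u)=-\sum_{k\ge0}m(G\circ F^k)$, so $|m(u)|\le CZ(m)$. The time reversal $\iota(\theta,\alpha)=(\theta,2\theta-\alpha)$ preserves $G$ and conjugates $F$ to $F^{-1}$. Uniqueness of $u$ gives $u\circ\iota=-u\circ F=-u-G$. Hence also $|m(u)|\le CZ(\iota_*m)+C$.

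Let $\omega_*$ have period $r$ under $F$ and no tangential collision. It is hyperbolic, with unstable multiplier of modulus $\Lambda>1$. Let $\vartheta$ be a smooth bump function at $\omega_*$ with small support. Restrict $\vartheta\cdot(\vartheta\circ F^{nr})\,\hat\mu_q$ to the points which follow the periodic orbit for $n$ periods. This measure has mass comparable to $\Lambda^{-n}$; let $m_n$ be its normalization.

Each front of $\vartheta\hat\mu_q$ contributes one front to the image under $F^{nr}$. On it the product of the factors $g$ is $O(\Lambda^{-n})$ and has a uniformly Lipschitz logarithm. So $Z(F^{nr}m_n)\le C$. The measure $\iota_*m_n$ is the corresponding image for the reversed orbit, so $Z(\iota_*m_n)\le C$ as well. Therefore
\[
n\sum_{k<r}G(F^k\omega_*)+O(1)=m_n\Big(\sum_{k<nr}G\circ F^k\Big)=m_n(u\circ F^{nr})-m_n(u)=O(1).
\]
Thus $z$ is orthogonal to the sum of $f$ over every such orbit. If these sums span $\R^d$, then $z=0$.
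\end{proof}

\section{Averaging for the coupled system: proof of Theorem~\ref{general}}\label{secproof}

An absolutely continuous initial law can be approximated in total variation by mixtures of uniform laws on short pencils $\alpha\mapsto(x_0+\tau_0e(\alpha),e(\alpha))$, each of which hits a single obstacle transversally. Such a pencil has $h+h''=0$ and $D_0=\tau_0$. By the proof of Lemma~\ref{image}, its first collision turns it into a front with a margin. We may therefore start from a random probability front, included in $\F_0$, with bounded label and bounded $Z_0$. Then $\E Z_n$ and $\E\hat Z_j$ are bounded. Put $N=\e^{-1/2}$.

\subsection{Martingale approximation along the visits}
We use a block form of Gordin's method. Let $G$ be centered and supported in the box. Put $G_j=G(\hat q_j,\hat\omega_j)$, $K=\lceil\log^2\e\rceil$, and
\[
\mathsf S_k=\sum_{kK\le j<(k+1)K}G_j,\qquad\mathsf D_k=\E[\mathsf S_k\mid\G_{(k+1)K}]-\E[\mathsf S_k\mid\G_{kK}].
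\]
The $\mathsf D_k$ are martingale differences bounded by $CK$. Let $\hat a(q)=a_G(q)/\mu_q(Y)$.

\begin{lem}\label{mart}
For fixed $\Lambda$,
\[
\E\max_{n\le\Lambda N}\Big|\sum_{j<n}G_j-\sum_{k<n/K}\mathsf D_k\Big|=o(\sqrt N),
\]
and uniformly in $k\le\Lambda N/K$,
\[
\E\Big|\E[\mathsf D_k^{\otimes2}\mid\G_{kK}]-\sum_{kK\le j<(k+1)K}\hat a(\hat q_j)\Big|=o(K).
\]
In particular $\max_{n\le\Lambda N}|\sum_{j<n}G_j|=O(\sqrt N)$ in $L^1$.
\end{lem}

\begin{proof}
Put $\delta_\e=K^2\e^{3/10}$, and let $\bar q$ be a value of $q$ on the front at time $\nu_j$. For $0\le i\le i'\le2K$, Propositions~\ref{compare} and \ref{expmix} give
\begin{align}
|\E[G_{j+i}\mid\G_j]|&\le C\hat Z_j(\lambda^i+\delta_\e),\label{m1}\\
\big|\E[G_{j+i}\otimes G_{j+i'}\mid\G_j]-\hat\mu_{\bar q}(G\otimes G\circ F^{i'-i})\big|&\le C\hat Z_j(\lambda^i+\delta_\e).\label{m2}
\end{align}
Since $G_j$ is Lipschitz in the parameter of its front, we also have
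\begin{equation}\label{m3}
|G_j-\E[G_j\mid\G_{j+i}]|\le C\lambda^i .
\end{equation}
Condition halfway between $j+i$ and $j+i'$, and use \eqref{m1} and \eqref{m3}. Both terms on the left of \eqref{m2} are then $O(\hat Z_j(\lambda^{(i'-i)/2}+\delta_\e))$. Summing the smaller of the two bounds, with $j=kK$, gives
\begin{equation}\label{m4}
\E[\mathsf S_k^{\otimes2}\mid\G_{kK}]=K\hat a(\bar q)+O(\hat Z_{kK}).
\end{equation}

As $G$ is bounded, the right side of \eqref{m1} can be replaced by its square root. So $\E[\mathsf S_k\mid\G_{kK}]$ is $O(1)$ in $L^2$. By \eqref{m3}, so is $\mathsf S_k-\mathsf D_k$. The second assertion follows from \eqref{m4}, the continuity of $\hat a$, and the bound on $\hat q_j-\bar q$ in Proposition~\ref{compare}.

For the first assertion write $\E_k=\E[\,\cdot\mid\G_{kK}]$. For $k\ge1$,
\[
\mathsf S_k-\mathsf D_k=(\E_k-\E_{k-1})\mathsf S_k+(\E_{k+2}-\E_{k+1})\mathsf S_k+\E_{k-1}\mathsf S_k+O(K\lambda^K).
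\]
The first two terms are martingale differences bounded in $L^2$. By Doob's inequality their partial sums have maximum $O(\sqrt{N/K})$. By \eqref{m1}, the other terms add up to
\[
O\big(N(\lambda^K+\delta_\e)\big)=O(K^2\e^{-1/5})=o(\e^{-1/4})
\]
in $L^1$. The first block and an incomplete block contribute $O(K)$.
\end{proof}

\subsection{The local time: proof of (a)}\label{seclocal}
Let $q_n$ and $\omega_n$ be the values at the $n$-th collision, and put
\[
L^\e(n)=\sqrt\e\sum_{i<n}\mathbf 1_Y(\omega_i)/\mu_{q_i}(Y).
\]
Fix $S$ and $\Lambda$, and let $\zeta=\min(\lfloor S/\e\rfloor,\nu_{\lfloor\Lambda N\rfloor})$. By Lemma~\ref{return},
\begin{equation}\label{green}
\E\sum_{n<\zeta}w(\Psi_n)Z_n\le C(1+\Lambda)N .
\end{equation}
So any larger box is visited $O(N)$ times before $\zeta$, in probability. Let $G$ be any local observable. Apply Lemma~\ref{mart} in a larger box to the centered observable $G-\mu_q(G)\mathbf 1_Y/\mu_q(Y)$. In probability, we obtain
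\begin{equation}\label{ratio}
\max_{n\le\zeta}\Big|\sqrt\e\sum_{i<n}G(q_i,\omega_i)-\sum_{i<n}\mu_{q_i}(G)\big(L^\e(i+1)-L^\e(i)\big)\Big|\to0 .
\end{equation}

\emph{A discrete Tanaka formula.} Put $\mathsf d_n=\phi_n+\chi_1(\Gamma_{n+1})-\chi_1(\Gamma_n)$ if $|\Psi_n|>b$, and $\mathsf d_n=0$ otherwise. These are martingale differences bounded in $L^8$. Define
\[
\M^\pm_n=\pm\sum_{i<n}\mathbf 1_{\pm\Psi_i>b}\,\mathsf d_i,\qquad\M=\M^+-\M^- .
\]
Let $u$ be smooth and convex, zero on $(-\infty,1]$ and of slope one on $[2,\infty)$. Put $u_r(x)=ru(x/r)$, with $r\ge2b$. Then $\Phi_{u_r}$ vanishes near the box, so the formula of Lemma~\ref{ito} holds at every step. We examine its terms for $n\le\zeta$.

First, $\Phi_{u_r}(\Gamma_n)=\Psi_n^++O(r+Z_n^{1/8})$, and $\max_nZ_n=O(1/\e)$ in probability. So the error is $o(N)$.

Second, the martingale increments of $\Phi_{u_r}(\Gamma_n)$ agree with those of $\M^+$ unless $|\Psi_n|\le3r$, and then both are $O(Z_n^{1/8}+Z_{n+1}^{1/8})$. By \eqref{green} and Doob's inequality, the two martingales differ by $O(\sqrt N)$ for fixed $r$.

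Third, $u_r'''=O(r^{-2})$ is supported in $[r,2r]$. By \eqref{green}, the errors in Lemma~\ref{ito} add up to $O(r^{-9/10}N)$ in $L^1$.

Finally, \eqref{ratio} applies to $u_r''\circ\Psi$, whose integral tends to $1/\bar\tau$ as $r\to\infty$.

Let $\e\to0$ and then $r\to\infty$. The same argument applies on the negative side, so in probability
\begin{equation}\label{tanaka}
\max_{n\le\zeta}\Big|\sqrt\e\,(\Psi_n^\pm-\M_n^\pm)-\frac{\sigma^2}{2\bar\tau}L^\e(n)\Big|\to0 .
\end{equation}
Subtracting gives $\sqrt\e\max_{n\le\zeta}|\Psi_n-\M_n|\to0$. By Doob's inequality, $\sqrt\e\max_{n\le\zeta}|\M^\pm_n|$ is bounded in $L^2$ independently of $\Lambda$. So, as $\e\to0$, $L^\e(\zeta)$ is bounded in probability independently of $\Lambda$. But $L^\e(\zeta)\ge c\Lambda$ when $\zeta<\lfloor S/\e\rfloor$. Letting $\Lambda\to\infty$, we conclude that the box is visited $O(N)$ times in the first $S/\e$ collisions, in probability. Hence \eqref{ratio} and \eqref{tanaka} hold with $S/\e$ in place of $\zeta$.

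\emph{Convergence to Brownian motion.} Let $\chi$ be a function of fronts with $|\chi|\le CZ^{1/4}$, extended by zero to the heavy obstacles. In probability,
\begin{equation}\label{tele}
\e\max_{n\le S/\e}\Big|\sum_{i<n}\mathbf 1_{|\Psi_i|>b}\,\E[\chi(\Gamma_{i+1})-\chi(\Gamma_i)\mid\F_i]\Big|\to0 .
\end{equation}
Indeed, without the indicator the sum consists of two boundary terms and a martingale with increments bounded in $L^2$. The visits to the box contribute $O(N)$.

Take $\chi=2\chi_2-\chi_1^2$. For $u(x)=x^2$ we have $\Phi_u=(\Psi+\chi_1)^2+\chi$. So outside the box Lemma~\ref{ito} gives
\[
\E[\mathsf d_n^2\mid\F_n]=\sigma^2-\E[\chi(\Gamma_{n+1})-\chi(\Gamma_n)\mid\F_n].
\]
By \eqref{tele} and the martingale invariance principle, $\sqrt\e\,\M_{\lfloor t/\e\rfloor}$ converges to a Brownian motion of variance $\sigma^2$.

Let $\tau_n$ be the length of the flight after the $n$-th collision. Take $\chi(\Gamma)=\sum_n(\E^0_\Gamma\tau_n-\bar\tau)$, which is $O(Z^{1/8})$ by Fact~\ref{equi}. Then \eqref{tele} gives $\e\sum_{n<t/\e}\E[\tau_n\mid\F_n]\to\bar\tau t$. Since $\tau_n$ is Lipschitz in the parameter of $\Gamma_{n+1}$, it is within $C\lambda^i$ of an $\F_{n+i}$-measurable variable. So the variables $\tau_n-\E[\tau_n\mid\F_n]$ have exponentially decaying correlations, and $\e\sum_{n<t/\e}\tau_n\to\bar\tau t$. As $|v|=1+o(1)$, the number of collisions before time $t/\e$ is $t/(\e\bar\tau)+o(1/\e)$, locally uniformly in probability.

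It follows that $B^\e$ converges to $B$. The martingales $\sqrt\e\,\M^\pm$ are tight with continuous limits, because their conditional variances are dominated by those of $\sqrt\e\,\M$. By \eqref{tanaka} the same holds for $L^\e$. In a joint limit, $B$ is a Brownian motion in the joint filtration, and $|B|$ is the sum of a continuous martingale and the increasing process $(\sigma^2/\bar\tau)\lim L^\e$. Tanaka's formula and the uniqueness of this decomposition give $\lim L^\e=L$. Together with \eqref{ratio}, this proves (a).

\subsection{The centered case: proof of (b)}
The processes $q^\e$ are uniformly Lipschitz. The martingales $s\mapsto N^{-1/2}\sum_{k<sN/K}\mathsf D_k$ have vanishing jumps, and by Lemma~\ref{mart} their brackets are asymptotically uniformly Lipschitz. So they are tight with continuous limits. By (a), so is the number of visits to the box before time $t/\e$, divided by $N$. Composing these and using Lemma~\ref{mart}, we obtain tightness of $\e^{1/4}\mathcal S^\e(G)$, with continuous limits.

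To identify a limit point, fix $\Lambda$ and consider, for $k\le k_*=\lfloor\Lambda N/K\rfloor$, the martingales
\[
X_k=\sum_{i<k}\mathsf D_i,\qquad Q_k=X_k^{\otimes2}-\sum_{i<k}\E[\mathsf D_i^{\otimes2}\mid\G_{iK}].
\]
On the event $\nu_{kK}\le n<\nu_{(k+1)K}$, with $k<k_*$, we have
\[
\E[X_{k_*}\mid\F_n]=X_k+O(K),\qquad\E[Q_{k_*}\mid\F_n]=Q_k+O(K^2+K|X_k|).
\]
The left sides are martingales in the same filtration as $\M$, and $q_n$ is adapted to this filtration up to $O(\e)$. Divide them by $\sqrt N$ and $N$ respectively, and stop when $|X_k|/\sqrt N$ exceeds a fixed level. Their jumps then tend to zero uniformly. Limits of local martingales with uniformly bounded jumps are local martingales in the joint limiting filtration \cite[Chapter IX, Section 1]{JS}.

By Lemma~\ref{mart}, the compensator in $Q_k/N$ at time $t/\e$ is $\int_0^ta_G(q^\e_u)\,dL^\e_u+o(1)$. By (a) and the continuity of $a_G$, this converges to $\int_0^ta_G(q_u)\,dL_u$. Letting $\Lambda\to\infty$, we conclude that $B$, $I$ and $I^{\otimes2}-\int a_G(q)\,dL$ are continuous local martingales in the filtration of $(B,q,I)$. This proves (b).\qed

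\end{document}
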